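\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bsx}{\boldsymbol{x}}
\newcommand{\bsy}{\boldsymbol{y}}
\newcommand{\bsz}{\boldsymbol{z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
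\newcommand{\rd}{\mathrm{d}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\oK}{\overline{K}}
\newcommand{\oL}{\overline{\mathbb{L}}}
\newcommand{\HDR}{\mathrm{H}_{\mathrm{DR}}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title[Logarithms of Anderson $t$-modules]{A short proof of the algebraic independence of logarithms of certain Anderson $t$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11G09, 11J93; Secondary 20G15}
\keywords{Drinfeld modules, $t$-modules, algebraic independence, difference Galois groups}

\begin{abstract}
Gezmi\c{s} and Namoijam proved the algebraic independence of the tractable coordinates of logarithms on two families of $t$-modules: the Carlitz twists of a Drinfeld module of rank $r$, and those of its $(r-1)$-st exterior power. We give one short proof for both families. It uses neither Pink's open image theorem nor the theorem of Chang and Papanikolas on periods, and it needs no description of the endomorphisms. The main step is a dimension count: an irreducible smooth connected matrix group whose closure contains a matrix of corank one is the unit group of an algebra.
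\end{abstract}

\maketitle

\section{Introduction}

Fix a finite field $\FF_q$ of characteristic $p$ and independent variables $\theta$ and $t$. Put $K:=\FF_q(\theta)$ and $\bA:=\FF_q[t]$. We write $\CC_\infty$ for the completed algebraic closure of $\FF_q((1/\theta))$, with $|\theta|=q$, and $\oK\subset\CC_\infty$ for the algebraic closure of $K$. The $q$-th power map is denoted by $\tau$. For a matrix $P$ over the twisted polynomial ring $\oK[\tau]$, we let $\rd P$ be its constant term.

A \emph{$t$-module} $G=(\GG_{a/\oK}^d,\varphi)$, in the sense of Anderson \cite{And86}, is given by an $\FF_q$-algebra homomorphism $\varphi:\bA\to\Mat_d(\oK[\tau])$ such that $N:=\rd\varphi(t)-\theta\Id_d$ is nilpotent. Its endomorphism ring $\End(G)$ is the centralizer of $\varphi(t)$ in $\Mat_d(\oK[\tau])$. Its exponential $\Exp_G:\Lie(G)(\CC_\infty)=\CC_\infty^d\to G(\CC_\infty)$ is entire, $\FF_q$-linear and tangent to the identity, and it satisfies
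\begin{equation}\label{E:exp}
\Exp_G(\rd P\,\bsz)=P\Exp_G(\bsz),\qquad P\in\End(G).
\end{equation}
We call $\bsy\in\CC_\infty^d$ a \emph{logarithm} of $G$ if $\Exp_G(\bsy)\in G(\oK)$; thus periods are logarithms. Logarithms $\bsy_1,\dots,\bsy_m$ are \emph{linearly independent over $\End(G)$} if a relation $\sum_\ell\rd P_\ell\,\bsy_\ell=0$ with $P_\ell\in\End(G)$ forces all $P_\ell$ to vanish.

We also need the de Rham module of Brownawell and Papanikolas \cite[\S3]{BP02}. A \emph{$\varphi$-biderivation} is an $\FF_q$-linear map $\delta:\bA\to\Mat_{1\times d}(\oK[\tau]\tau)$ with $\delta(ab)=a(\theta)\delta(b)+\delta(a)\varphi(b)$. It is determined by $\delta(t)$, which can be chosen freely. It is \emph{strictly inner} if $\delta(t)=U\varphi(t)-\theta U$ for some $U\in\Mat_{1\times d}(\oK[\tau]\tau)$. The $\oK$-vector space of biderivations modulo the strictly inner ones is $\HDR(G)$. The \emph{quasi-periodic function} $F_\delta$ is the unique $\FF_q$-linear power series without linear terms such that
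\begin{equation}\label{E:quasi}
F_\delta(\rd\varphi(t)\bsz)=\theta F_\delta(\bsz)+\delta(t)\Exp_G(\bsz).
\end{equation}
It is an entire function on $\CC_\infty^d$.

Throughout, $G_0=(\GG_{a/\oK},\phi)$ is a Drinfeld module of rank $r\geq1$, with
\[
\phi(t)=\theta+a_1\tau+\dots+a_r\tau^r\in\oK[\tau],\qquad a_r\neq0.
\]
Tensoring $G_0$ and its $(r-1)$-st exterior power with the $n$-th tensor power of the Carlitz module gives $t$-modules $G_n=(\GG_{a/\oK}^{rn+1},\phi_n)$ and $\cE_n=(\GG_{a/\oK}^{rn+r-1},\varphi_n)$. We use the coordinates of \cite[\S3, \S4]{GN24}. Put $\varepsilon:=(-1)^{r-1}$ and $w_i:=\varepsilon(a_rx_{i+1}^q-a_{r-i}x_1^q)$ for $1\leq i<r$. For $n\geq1$ the two actions on a column $\bsx=(x_i)$ are
\begin{align*}
\phi_n(t)\bsx&=\theta\bsx+[x_{r+1},\dots,x_{rn+1},\ x_1^q,\dots,x_{r-1}^q,\ a_1x_1^q+\dots+a_rx_r^q]^\tr,\\
\varphi_n(t)\bsx&=\theta\bsx+[x_{r+1},\dots,x_{rn+r-1},\ \varepsilon x_1^q,\ w_1,\dots,w_{r-1}]^\tr.
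\end{align*}
The $t$-module $\cE_0$ is defined for $r\geq2$ by $\varphi_0(t)\bsx=\theta\bsx+[w_1,\dots,w_{r-1}]^\tr$, where $x_r$ stands for $\varepsilon x_1^q$.

Our purpose is to give a short proof of the following result of Gezmi\c{s} and Namoijam \cite[Thm.~1.1, Thm.~1.3]{GN24}.

\begin{theorem}\label{T:1}
Let $G$ be $\cE_n$ or $G_n$, and let $\bsy_\ell=[y_{\ell,1},\dots,y_{\ell,d}]^\tr$, $1\leq\ell\leq m$, be logarithms of $G$ which are linearly independent over $\End(G)$. Then the following $rm$ numbers, where $1\leq\ell\leq m$, are algebraically independent over $\oK$:
\begin{itemize}
\item[(i)] $F_\delta(\bsy_\ell),y_{\ell,1},\dots,y_{\ell,r-1}$, if $G=\cE_0$ and $\delta(t)=(\tau,0,\dots,0)$;
\item[(ii)] $y_{\ell,rn},\dots,y_{\ell,rn+r-1}$, if $G=\cE_n$ and $n\geq1$;
\item[(iii)] $y_{\ell,r(n-1)+2},\dots,y_{\ell,rn+1}$, if $G=G_n$ and $n\geq1$.
\end{itemize}
In particular, every non-constant polynomial over $\oK$ takes a transcendental value at them.
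\end{theorem}

The hypothesis in \cite{GN24} is linear independence over the fraction field of $\End(G)$, which is the same condition after clearing denominators. We deduce Theorem~\ref{T:1} from its coordinate-free form \cite[Cor.~1.2, Cor.~1.4]{GN24}.

\begin{theorem}\label{T:2}
Let $G$ be $\cE_n$ or $G_n$ with $n\geq0$, and let $\delta_1,\dots,\delta_r$ represent a basis of $\HDR(G)$. If the logarithms $\bsy_1,\dots,\bsy_m$ of $G$ are linearly independent over $\End(G)$, then the $rm$ numbers $F_{\delta_i}(\bsy_\ell)$ are algebraically independent over $\oK$.
\end{theorem}

\begin{remark}
The case $G=G_0$ is the theorem of Chang and Papanikolas \cite{CP12} on periods, logarithms and quasi-logarithms of Drinfeld $\FF_q[t]$-modules. We reprove it along with the other cases. The results in rank one go back to Papanikolas \cite{P08} and to Chang and Yu \cite{CY07}. More recently, Estienne \cite{Est26} reproved the case of the Carlitz module by Mahler's method. Maurischat and Namoijam \cite{MN26} studied periods of general $t$-modules, and their hyperderivatives, under an open image hypothesis.
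\end{remark}

The proof in \cite{GN24} starts from the Galois group of $G_0$, which was determined in \cite[Thm.~3.5.4]{CP12} by means of Pink's open image theorem \cite{Pin97}. For each family, it then computes the action of the endomorphisms on the Lie algebra and proves that certain extension classes are independent. Finally, it finds the Galois group of the extension, using Conrad's appendix to \cite{CP12} to deal with inseparability.

Our strategy is to show that all algebraic relations come from linear ones. The numbers in Theorem~\ref{T:2} are values at $t=\theta$ of Anderson generating functions. By the criterion of Anderson, Brownawell and Papanikolas \cite{ABP04}, it suffices to prove that these functions are algebraically independent over $\oK(t)$. This takes three steps.
\begin{enumerate}
\item The inverse of a fundamental matrix of $G_0$ is entire, and its determinant has infinitely many simple zeros. Specializing at one of them puts a matrix of corank one in the closure of the Galois group. A dimension count then shows that this group is the unit group of an algebra (Proposition~\ref{P:units} and Theorem~\ref{T:Galois}).
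\item Since this group contains the scalars, the Galois group of the inhomogeneous system is dense in an affine subspace of a matrix space. Hence algebraic dependence of the functions implies linear dependence (Proposition~\ref{P:algebraic}).
\item Linear dependence is ruled out by the simplicity of the $t$-motive and the location of the poles (Proposition~\ref{P:linear}).
\end{enumerate}
Beyond basic facts on $t$-modules and textbook algebra, we use three results: the criterion of \cite{ABP04}, the torsor theorem of difference Galois theory, and the rigid analytic triviality of Drinfeld modules. They are stated as Theorem~\ref{T:ABP}, Theorem~\ref{T:torsor} and \eqref{E:rat}. All three also underlie the proof in \cite{GN24}.

The new ingredient is step (1). Its closest antecedent is Pink's result \cite[Prop.~A.3]{Pin97} that a connected, absolutely irreducible subgroup of $\GL_r$ with a cocharacter of weights $(1,0,\dots,0)$ equals $\GL_r$. The idea that the local behavior at $t=\theta$ controls the Galois group belongs to his Hodge theory; see \cite{HJ20}. Proposition~\ref{P:units} assumes irreducibility only over the ground field, which may be imperfect, so complex multiplication needs no separate treatment even when it is inseparable. The use of scalars in step (2), and of simplicity and poles in step (3), adapts ideas of Papanikolas \cite[\S6]{P08}, Hardouin \cite{Har09}, and Chang and Papanikolas \cite[\S4, \S5]{CP12}, on which \cite{GN24} also builds.

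The paper is arranged as follows. Generating functions and difference equations are treated in \S\ref{S:tmodules}, and the result on algebraic groups in \S\ref{S:groups}. We apply it to $\cE_n$ and $G_n$ in \S\ref{S:families}, and prove Theorems~\ref{T:1} and~\ref{T:2} in \S\ref{S:proof}.

\section{\texorpdfstring{$t$}{t}-modules}\label{S:tmodules}

\subsection{The Tate algebra and twisting}
Let $\TT\subset\CC_\infty[[t]]$ be the ring of series converging for $|t|\leq1$, let $\LL$ be its fraction field, and let $\oL$ be an algebraic closure of $\LL$. For $j\in\ZZ$, the twist $(\sum c_it^i)^{(j)}:=\sum c_i^{q^j}t^i$ extends to an automorphism of $\LL$, which we apply to matrices entrywise. We let $\tau$ act on $\LL$ by $f\mapsto f^{(1)}$. The elements of $\TT$ fixed by $\tau$ form the ring $\bA$. The entire function
\[
\Omega:=(-\theta)^{-q/(q-1)}\prod_{j\geq1}\bigl(1-t/\theta^{q^j}\bigr)
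\]
is a unit of $\TT$ and satisfies $\Omega^{(-1)}=(t-\theta)\Omega$.

\subsection{\texorpdfstring{$t$}{t}-motives and Anderson generating functions}
The \emph{$t$-motive} of $G=(\GG_{a/\oK}^d,\varphi)$ is the left $\oK[\tau]$-module $M:=\Mat_{1\times d}(\oK[\tau])$, with the commuting action $t\mu:=\mu\varphi(t)$. We write $e_1,\dots,e_d$ for its standard $\oK[\tau]$-basis. As $\oK$ is perfect, $\tau M=\Mat_{1\times d}(\oK[\tau]\tau)$. Therefore $\delta\mapsto\delta(t)$ induces an isomorphism
\begin{equation}\label{E:dR}
\HDR(G)\cong\tau M/(t-\theta)\tau M.
\end{equation}

For $\mu\in M$ and $\bsy\in\CC_\infty^d$, define the \emph{Anderson generating function}
\[
\pair{\mu}{\bsy}:=\sum_{i\geq0}\mu\bigl(\Exp_G(\rd\varphi(t)^{-i-1}\bsy)\bigr)\,t^i.
\]
It is $\oK[\tau]$-linear in $\mu$ and additive in $\bsy$. By \eqref{E:exp}, for $P\in\End(G)$ we have
\begin{equation}\label{E:pairing}
\pair{t\mu}{\bsy}=t\pair{\mu}{\bsy}+\mu(\Exp_G(\bsy)),\qquad
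\pair{\mu P}{\bsy}=\pair{\mu}{\rd P\,\bsy}.
\end{equation}
Part (i) of the next lemma is well known; see \cite{Gek89}, \cite[\S4.2]{Pel08} and \cite[\S4]{NP24}.

\begin{lemma}\label{L:AGF}
The series $\pair{\mu}{\bsy}$ lie in $\TT$, and the following hold.
\begin{itemize}
\item[(i)] For every biderivation $\delta$, the series $\pair{\delta(t)}{\bsy}$ converges at $t=\theta$ to $F_\delta(\bsy)$.
\item[(ii)] If $M$ is finitely generated over $\oK[t]$ and $\pair{\mu}{\bsy}$ is a rational function for every $\mu\in M$, then $\bsy=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\bsy\neq0$ and put $\bsz_i:=\rd\varphi(t)^{-i}\bsy$. The unipotent matrix $\theta^{-1}\rd\varphi(t)$ has finite order, so $q^i|\bsz_i|$ stays between two positive constants, for the maximum norm. Moreover $|\Exp_G(\bsz_i)|=|\bsz_i|$ for large $i$. Thus all $\pair{\mu}{\bsy}$ lie in $\TT$, and some $\pair{e_k}{\bsy}$ has radius of convergence exactly $q$.

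(i) Iterating \eqref{E:quasi} gives
\[
F_\delta(\bsy)=\theta^jF_\delta(\bsz_j)+\sum_{i=0}^{j-1}\theta^i\,\delta(t)\Exp_G(\bsz_{i+1}).
\]
The first term tends to zero as $j\to\infty$, because $|F_\delta(\bsz)|=O(|\bsz|^q)$ near $0$.

(ii) By \eqref{E:pairing} and finite generation, the poles of all the $\pair{\mu}{\bsy}$ lie in one finite set. If $\bsy\neq0$, then the rational function $\pair{e_k}{\bsy}$ above has a pole $c$ with $|c|=q$. So $\pair{\tau^je_k}{\bsy}$ has a pole at $c^{q^j}$ for every $j\geq0$, a contradiction.
\end{proof}

\subsection{Systems of difference equations}
The first of the following two theorems is our only input from transcendence theory.

\begin{theorem}[{\cite[Thm.~3.1.1, Prop.~3.1.3]{ABP04}}]\label{T:ABP}
Let $\Phi\in\Mat_s(\oK[t])$ have determinant $c(t-\theta)^j$ with $c\in\oK^\times$ and $j\geq0$. Let $\psi\in\Mat_{s\times1}(\TT)$ satisfy $\psi^{(-1)}=\Phi\psi$. Then the entries of $\psi$ are entire. If they are linearly independent over $\oK(t)$, then the entries of $\psi(\theta)$ are linearly independent over $\oK$.
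\end{theorem}

\begin{theorem}[{\cite[Thm.~4.2.11, \S4.3]{P08}}]\label{T:torsor}
Let $Y\in\GL_s(\LL)$ satisfy $Y^{(1)}Y^{-1}\in\GL_s(\oK(t))$. Let $Z_Y$ be the smallest closed $\oK(t)$-subscheme of $\GL_s$ containing $Y$. Then $Z_Y$ is smooth, and there is a smooth connected closed $\FF_q(t)$-subgroup $\Gamma_Y$ of $\GL_s$ such that
\[
Z_Y(\oL)=Y\,\Gamma_Y(\oL).
\]
\end{theorem}

We call $\Gamma_Y$ the \emph{Galois group} of $Y$. Two formal consequences will be used.
\begin{itemize}
\item[(G1)] Suppose that a polynomial $\sum_ic_i\Pi_i$ in the matrix entries vanishes on $Y\Gamma_Y(\oL)$, where the $\Pi_i$ have coefficients in $\oK(t)$ and the $c_i\in\oL$ are linearly independent over $\oK(t)$. Then $\Pi_i(Y)=0$ for all $i$. Indeed, $Z_Y$ is geometrically reduced, so the ideal of $Z_Y(\oL)$ is obtained from that of $Z_Y$ by extension of scalars.
\item[(G2)] Suppose that $Y$ lies in a closed subgroup $H\subseteq\GL_s$ and that $\pi:H\to\GL_{s'}$ is a homomorphism, both defined over $\FF_q$. Then $\Gamma_Y\subseteq H$ and $\Gamma_{\pi(Y)}(\oL)=\pi(\Gamma_Y(\oL))$. Indeed, $\pi$ commutes with twisting, $Z_Y\subseteq H$, and $\pi:Z_Y\to Z_{\pi(Y)}$ is dominant. So $\pi(\Gamma_Y(\oL))$ is dense in $\Gamma_{\pi(Y)}(\oL)$, and the image of a homomorphism is closed.
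\end{itemize}

\section{Algebraic groups and matrices of corank one}\label{S:groups}

In this section $C$ is an algebraically closed field of any characteristic. For a group $\Gamma$ of invertible matrices, $\overline{\Gamma}$ denotes its Zariski closure in the space of \emph{all} square matrices. It is stable under left and right multiplication by $\Gamma$. It also lies in the linear span of $\Gamma$, so its elements act on every subquotient of the standard representation.

\begin{lemma}\label{L:count}
Let $V$ be a finite-dimensional $C$-vector space and $\Gamma\subseteq\GL(V)$ a closed connected subgroup, regarded as a variety. Suppose that $x\in\overline{\Gamma}$ has a one-dimensional kernel, and put
\[
\fs(\Gamma,x):=\{X\in\Lie(\Gamma)\mid Xx=0\}.
\]
Then $\dim\fs(\Gamma,x)\geq\dim W$ for some composition factor $W$ of the $\Gamma$-module $V$.
\end{lemma}

\begin{proof}
Choose a composition factor $W$ on which $x$ induces a singular map $x_W$. The corank of an endomorphism does not increase on passing to a stable subspace or a quotient, so $\ker x_W$ is a line $Cv$. Let $\cO:=C^\times\Gamma v\subseteq W$. Being an orbit of a connected group, $\cO$ is smooth and irreducible. We first show that
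\begin{equation}\label{E:count}
\dim\fs(\Gamma,x)\geq\dim\cO.
\end{equation}

The orbit $\Gamma x\Gamma$ consists of singular elements of the irreducible variety $\overline{\Gamma}$, so its dimension is at most $\dim\Gamma-1$. The morphism $y\mapsto\ker y_W$ maps it onto the $\Gamma$-orbit of $Cv$ in $\mathbb{P}(W)$, which has dimension $\dim\cO-1$. Right multiplication by $\Gamma$ permutes the fibers transitively, and one fiber contains $\Gamma x$. Therefore
\[
\dim\Gamma x\leq(\dim\Gamma-1)-(\dim\cO-1).
\]
So the stabilizer $\{\gamma\in\Gamma\mid\gamma x=x\}$ has dimension at least $\dim\cO$. Its tangent space at the identity lies in $\fs(\Gamma,x)$, which proves \eqref{E:count}.

It remains to show that $\dim\cO=\dim W$. Let $\Gamma_W$ be the image of $\Gamma$ in $\GL(W)$, so that $x_W\in\overline{\Gamma_W}$. Let $\lambda$ be a linear form on $W$ whose kernel is the image of $x_W$. Then $\fs(\Gamma_W,x_W)$ consists of the maps $w\mapsto\lambda(w)u$, where $u$ runs through a subspace $U\subseteq W$. Applying \eqref{E:count} to $\Gamma_W$ and $x_W$ gives $\dim U\geq\dim\cO$.

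Let $w\in\cO$ with $\lambda(w)\neq0$. The tangent space $T_w\cO$ contains $\Lie(\Gamma_W)w$, and hence $U$. Comparing dimensions, we get $T_w\cO=U$. Since $\cO$ is stable under scalars, it follows that $w\in U$. Now $\cO$ spans $W$, because $W$ is simple. So the points $w$ just considered form a non-empty open, hence dense, subset of $\cO$, and they also span $W$. Thus $U=W$ and $\dim\cO=\dim W$.
\end{proof}

\begin{proposition}\label{P:units}
Let $k$ be a subfield of $C$. Let $\Gamma$ be a smooth connected closed $k$-subgroup of $\GL_r$ which stabilizes no subspace of $k^r$ other than $0$ and $k^r$. If $\overline{\Gamma(C)}$ contains a matrix $x$ of rank $r-1$, then $\Gamma(C)=B^\times$, where $B\subseteq\Mat_r(C)$ is the algebra spanned by $\Gamma(C)$.
\end{proposition}

\begin{proof}
Since $\Gamma$ is smooth, the space of linear forms vanishing on $\Gamma(C)$ is defined over $k$. So $B=\cA\otimes_kC$ for a subalgebra $\cA\subseteq\Mat_r(k)$, which contains $\fg:=\Lie(\Gamma)$. The $\cA$-module $k^r$ is faithful and simple. By Wedderburn's theorem, $\cA\cong\Mat_\nu(D)$ for some division algebra $D$ and some $\nu\geq1$.

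As a right module over itself, $\cA$ is the sum of $\nu$ copies of the simple module $\Mat_{1\times r}(k)$. Hence $B\cong\Mat_{1\times r}(C)^\nu$ as right $B$-modules. Since $x\in B$ has corank one, the left ideal
\[
\fn:=\{b\in B\mid bx=0\}
\]
has dimension $\nu$. On the other hand, $B$ contains $\Mat_\nu(C)$ as a unital subalgebra, so every non-zero $B$-module has dimension at least $\nu$. Lemma~\ref{L:count} now gives $\dim(\fn\cap\fg_C)\geq\nu$, where $\fg_C:=\fg\otimes_kC$. That is, $\fn\subseteq\fg_C$.

For $\gamma\in\Gamma(C)$ we then have $\fn\gamma=\gamma^{-1}\fn\gamma\subseteq\fg_C$, and so $B\fn B\subseteq\fg_C$. Consider the two-sided ideal $\{a\in\cA\mid\cA a\cA\subseteq\fg\}$ of $\cA$. It is defined by $k$-linear equations, which have non-zero solutions over $C$, namely those in $\fn$. So this ideal is non-zero. As $\cA$ is simple, we conclude that $\fg=\cA$. Thus $\Gamma(C)$ is a closed subgroup of full dimension in the connected group $B^\times$, and the two are equal.
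\end{proof}

\section{The \texorpdfstring{$t$}{t}-modules \texorpdfstring{$\cE_n$}{En} and \texorpdfstring{$G_n$}{Gn}}\label{S:families}

From now on $G=(\GG_{a/\oK}^d,\varphi)$ is $\cE_n$ or $G_n$, with $n\geq0$. We let $M$ be its $t$-motive and put $V:=\oK(t)\otimes_{\oK[t]}M$.

\subsection{The \texorpdfstring{$t$}{t}-motives}
Set
\[
\Theta_\phi:=\begin{bmatrix}
0&1&\cdots&0\\
\vdots&\vdots&\ddots&\vdots\\
0&0&\cdots&1\\
(t-\theta)/a_r&-a_1/a_r&\cdots&-a_{r-1}/a_r
\end{bmatrix},\qquad\det\Theta_\phi=\frac{\varepsilon(t-\theta)}{a_r}.
\]
Define a homomorphism $\varrho:\GL_r\to\GL_r$ by
\[
\varrho(\gamma):=\begin{cases}
\det(\gamma)^n\,\gamma&\text{if }G=G_n,\\
\det(\gamma)^{n+1}(\gamma^{-1})^\tr&\text{if }G=\cE_n,
\end{cases}
\]
and put $\Theta:=\varrho(\Theta_\phi)\in\Mat_r(\oK[t])$. In both cases $\varrho(c\gamma)=c^d\varrho(\gamma)$ for scalars $c$, and $\det\Theta\in\oK^\times(t-\theta)^d$.

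\begin{lemma}\label{L:motive}
The $\oK[t]$-module $M$ has a basis $\bb=[b_1,\dots,b_r]^\tr$ with $\tau\bb=\Theta\bb$. If $G=\cE_0$, then $b_1\in\oK^\times\tau e_1$. Moreover, $V$ is a simple $\oK(t)[\tau]$-module.
\end{lemma}

\begin{proof}
As a $\oK[t][\tau]$-module, $M$ is presented by the generators $e_1,\dots,e_d$ and the relations $te_i=e_i\varphi(t)$. If $n\geq1$, the first $d-r$ relations read $e_{i+r}=(t-\theta)e_i$, and we use them to eliminate $e_{r+1},\dots,e_d$. If $n=0$, we instead adjoin generators: $e_i:=\tau^{i-1}e_1$ for $2\leq i\leq r$ when $G=G_0$, and $e_r:=\varepsilon\tau e_1$ when $G=\cE_0$. We are left with the generators $e_1,\dots,e_r$. For $G_n$ the relations among them are
\[
(t-\theta)^ne_{i+1}=\tau e_i\quad(1\leq i<r),\qquad(t-\theta)^{n+1}e_1=\sum_{i=1}^ra_i\tau e_i,
\]
and for $\cE_n$ they are
\[
(t-\theta)^ne_r=\varepsilon\tau e_1,\qquad(t-\theta)^{n+1}e_i=\varepsilon(a_r\tau e_{i+1}-a_{r-i}\tau e_1)\quad(1\leq i<r).
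\]
Since $a_r\neq0$, each system amounts to prescribing $\tau e_1,\dots,\tau e_r$ as $\oK[t]$-linear combinations of $e_1,\dots,e_r$. A module with such a presentation is free over $\oK[t]$ on $e_1,\dots,e_r$.

The first system says that $\tau\bb=(t-\theta)^n\Theta_\phi\bb$ for $\bb=[e_1,\dots,e_r]^\tr$. The second says that $(t-\theta)^{n+1}\bb=\varepsilon a_r\Theta_\phi^\tr\,\tau\bb$ for $\bb=[e_r,\dots,e_1]^\tr$. In both cases $\tau\bb=c\,\Theta\bb$ with $c\in\oK^\times$, and multiplying $\bb$ by a $(q-1)$-st root of $c^{-1}$ removes $c$.

If $G=G_0$, a non-zero $\tau$-stable subspace of $V$ meets $M=\oK[\tau]$ in a non-zero left ideal. This ideal has finite codimension over $\oK$, hence rank $r$ over $\oK[t]$, so the subspace is $V$. In general, the basis $\bb$ identifies the $\tau$-stable subspaces of $V$ with the subspaces $S\subseteq\Mat_{1\times r}(\oK(t))$ such that $S^{(1)}\Theta=S$. This condition is unchanged if $\Theta$ is multiplied by a non-zero scalar, or if $(S,\Theta)$ is replaced by $(S^\perp,(\Theta^{-1})^\tr)$. So simplicity for $G_0$ implies it for all $G$.
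\end{proof}

\subsection{The Galois groups}
Drinfeld modules are rigid analytically trivial \cite[Thm.~4]{And86}; see \cite[\S4.2]{Pel08} for an explicit construction. This means that there is a matrix
\begin{equation}\label{E:rat}
\Upsilon_\phi\in\GL_r(\TT)\quad\text{with}\quad\Upsilon_\phi^{(1)}=\Theta_\phi\Upsilon_\phi.
\end{equation}
Then $\Upsilon:=\varrho(\Upsilon_\phi)$ satisfies $\Upsilon^{(1)}=\Theta\Upsilon$.

\begin{theorem}\label{T:Galois}
The group $\Gamma_\Upsilon(\oL)$ is the unit group of a unital $\oL$-subalgebra of $\Mat_r(\oL)$.
\end{theorem}

\begin{proof}
Write $\Gamma:=\Gamma_{\Upsilon_\phi}$. It suffices to check that $\Gamma$ satisfies the hypotheses of Proposition~\ref{P:units} with $k=\FF_q(t)$ and $C=\oL$. For then $\Gamma(\oL)=B^\times$, and (G2) gives $\Gamma_\Upsilon(\oL)=\varrho(B^\times)$. This image contains all non-zero scalars because $d\geq1$. Hence it is $B^\times$ if $G=G_n$, and $(B^\tr)^\times$ if $G=\cE_n$.

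\emph{Irreducibility.} Suppose that $\Gamma$ stabilizes a subspace $0\neq U\subsetneq\FF_q(t)^r$. Put
\[
S:=\{\rho\in\Mat_{1\times r}(\oK(t))\mid\rho\Upsilon_\phi U=0\}.
\]
This is a proper subspace, and \eqref{E:rat} shows that it is stable under $\rho\mapsto\rho^{(1)}\Theta_\phi$. By Lemma~\ref{L:motive} for $G_0$, we have $S=0$. Now choose a non-zero row $\rho$ over $\oL$ with $\rho\Upsilon_\phi U=0$. Write $\rho=\sum_ic_i\rho_i$, with rows $\rho_i$ over $\oK(t)$ and with $c_i$ linearly independent over $\oK(t)$. For each $u\in U$, the linear form $X\mapsto\rho Xu$ vanishes on $\Upsilon_\phi\Gamma(\oL)$. By (G1), every $\rho_i$ lies in $S$. So $\rho=0$, a contradiction.

\emph{A matrix of corank one.} Put $\Xi:=\Upsilon_\phi^{-1}$ and $\Psi:=(\Xi^{(1)})^\tr$. Then $\Xi^\tr=\Psi^{(-1)}=\Theta_\phi^\tr\Psi$, so $\Psi$ and $\Xi$ are entire by Theorem~\ref{T:ABP}. Taking determinants, we see that a non-zero constant multiple of $\Omega^{-1}\det\Psi\in\TT^\times$ is fixed by twisting, and thus lies in $\bA^\times=\FF_q^\times$. Hence $\det\Xi$ is a non-zero constant times $(t-\theta)\Omega$. It has a simple zero at each point $\xi=\theta^{q^j}$ with $j\geq0$, and so $\Xi(\xi)$ has rank $r-1$.

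Choose a point $z\in Z_{\Upsilon_\phi}(\oL)$ whose entries are algebraic over $\oK(t)$. By Theorem~\ref{T:torsor}, we have $\Xi z\in\Gamma(\oL)$. The minimal polynomials of the entries of $z$ and $z^{-1}$ have finitely many coefficients. So we can fix $\xi=\theta^{q^j}$ such that these entries are integral over the local ring $R:=\oK[t]_{(t-\xi)}$. Note that $\FF_q(t)\subset R$, as $\xi$ is transcendental over $\FF_q$.

By the extension theorem for places, evaluation of entire functions at $\xi$ extends to a place $\mathrm{ev}$ of $\oL$ with values in $\CC_\infty$. Its valuation ring contains $R$, and hence the entries of $z$ and $z^{-1}$. Thus
\[
\mathrm{ev}(\Xi z)=\Xi(\xi)\,\mathrm{ev}(z)
\]
has rank $r-1$. Regard $\CC_\infty$ as an extension of $\FF_q(t)$ through $t\mapsto\xi$. Then $\mathrm{ev}(\Xi z)$ satisfies every polynomial equation over $\FF_q(t)$ that $\Xi z$ satisfies, so it is a point of the $\FF_q(t)$-scheme $\overline{\Gamma}$. The locus of matrices of rank $r-1$ in $\overline{\Gamma}$ is therefore non-empty. By the Nullstellensatz it has a point in $\overline{\Gamma}(\oL)=\overline{\Gamma(\oL)}$.
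\end{proof}

\section{The proof of the main results}\label{S:proof}

Let $\bsy_1,\dots,\bsy_m$ be logarithms of $G$ which are linearly independent over $\End(G)$. With $\bb$ as in Lemma~\ref{L:motive}, put
\[
\bff:=\bigl(\pair{b_i}{\bsy_\ell}\bigr)_{i,\ell}\in\Mat_{r\times m}(\TT).
\]
Since $\Exp_G(\bsy_\ell)$ is algebraic, \eqref{E:pairing} shows that $\mu\mapsto\pair{\mu}{\bsy_\ell}$ is $\oK[t]$-linear modulo $\oK[t]$. Hence $\tau\bb=\Theta\bb$ gives
\begin{equation}\label{E:system}
\bff^{(1)}=\Theta\bff+\bh\quad\text{for some }\bh\in\Mat_{r\times m}(\oK[t]).
\end{equation}

\subsection{Independence of the generating functions}

\begin{proposition}\label{P:linear}
The $rm$ entries of $\bff$, together with $1$, are linearly independent over $\oK(t)$.
\end{proposition}

\begin{proof}
The map $(\mu_\ell)\mapsto\sum_\ell\pair{\mu_\ell}{\bsy_\ell}$ on $M^m$ induces a $\oK(t)[\tau]$-linear map $V^m\to\LL/\oK(t)$. We must show that the latter is injective. Suppose that it is not. As $V$ is simple, the kernel contains a copy of $V$. This copy is the image of a map $(\eta_1,\dots,\eta_m):V\to V^m$, where the $\eta_\ell$ are $\oK(t)[\tau]$-linear endomorphisms of $V$, not all zero.

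Write $\eta_\ell\bb=E_\ell\bb$ with $E_\ell\in\Mat_r(\oK(t))$. Then $E_\ell^{(1)}=\Theta E_\ell\Theta^{-1}$. So for $c\in\oK$ with $c^q\neq\theta$, the matrix $E_\ell$ has a pole at $c$ if and only if it has one at $c^q$. If a pole $c$ were transcendental over $\FF_q$, one of the infinite sequences $(c^{q^j})_{j\geq0}$ and $(c^{q^{-j}})_{j\geq0}$ would consist of poles, which is impossible. Hence all poles are algebraic over $\FF_q$. After multiplying the $\eta_\ell$ by a common non-zero element of $\bA$, we may therefore assume that they preserve $M$.

Now $\eta_\ell$ is a $\oK[\tau]$-linear endomorphism of $M$ commuting with $t$, so $\eta_\ell(\mu)=\mu P_\ell$ for some $P_\ell\in\End(G)$. Put $\bsy:=\sum_\ell\rd P_\ell\,\bsy_\ell$. By \eqref{E:pairing},
\[
\pair{\mu}{\bsy}=\sum_\ell\pair{\eta_\ell(\mu)}{\bsy_\ell}\in\oK(t)\qquad\text{for all }\mu\in M.
\]
Lemma~\ref{L:AGF}(ii) gives $\bsy=0$, contrary to the hypothesis on the $\bsy_\ell$.
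\end{proof}

\begin{proposition}\label{P:algebraic}
The $rm$ entries of $\bff$ are algebraically independent over $\oK(t)$.
\end{proposition}

\begin{proof}
For $\gamma\in\GL_r$ and $u\in\Mat_{r\times m}$, write
\[
[\gamma,u]:=\begin{bmatrix}\gamma&u\\0&\Id_m\end{bmatrix}\in\GL_{r+m}.
\]
By \eqref{E:system}, the matrix $Y:=[\Upsilon,\bff]$ satisfies $Y^{(1)}=[\Theta,\bh]Y$. Put $\Delta:=\Gamma_Y(\oL)$. By (G2) and Theorem~\ref{T:Galois}, the elements of $\Delta$ have the form $[\gamma,u]$, and the $\gamma$ that occur form the unit group of a unital algebra $B\subseteq\Mat_r(\oL)$.

We claim that $\Delta$ is Zariski dense in an affine subspace of $\Mat_{r+m}(\oL)$. To prove this we may replace $\Delta$ by a conjugate. It contains an element $[t\Id_r,u_0]$, which becomes $[t\Id_r,0]$ after conjugation by $[\Id_r,u_0/(t-1)]$. As $t$ is not a root of unity, the conjugated group $\Delta'$ contains $[c\Id_r,0]$ for every $c\in\oL^\times$. Let $[\gamma,u]\in\Delta'$. Conjugating by these elements, we find that $[\gamma,cu]\in\Delta'$ for all $c\neq0$, and then also for $c=0$ because $\Delta'$ is closed. It follows that $U:=\{u\mid[\Id_r,u]\in\Delta'\}$ is a vector space and that
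\[
\Delta'=\{[\gamma,u]\mid\gamma\in B^\times,\ u\in U\}.
\]
This proves the claim.

Consequently $Z_Y(\oL)=Y\Delta$ is dense in an affine subspace as well. So the upper right blocks of its elements are dense in an affine subspace $\mathcal{L}\subseteq\Mat_{r\times m}(\oL)$. Suppose that a non-zero polynomial over $\oK(t)$ vanishes at $\bff$. By the definition of $Z_Y$ it vanishes on $\mathcal{L}$, so $\mathcal{L}$ lies in an affine hyperplane. Applying (G1) to an equation of this hyperplane, we obtain a non-zero polynomial of degree at most one over $\oK(t)$ which vanishes at $\bff$. This contradicts Proposition~\ref{P:linear}.
\end{proof}

\subsection{The proofs of Theorems~\ref{T:1} and~\ref{T:2}}

\begin{proof}[Proof of Theorem~\ref{T:2}]
The elements $\tau b_1,\dots,\tau b_r$ form a $\oK[t]$-basis of $\tau M$. So by \eqref{E:dR}, the biderivations with $\delta_i(t)=\tau b_i$ represent a basis of $\HDR(G)$. By Lemma~\ref{L:AGF}(i) and \eqref{E:pairing}, the value $F_\delta(\bsy_\ell)$ is $\oK$-linear in $\delta$, and it lies in $\oK$ when $\delta$ is strictly inner. Another choice of the $\delta_i$ therefore changes the numbers $F_{\delta_i}(\bsy_\ell)$ by an invertible affine substitution over $\oK$. So it suffices to treat this choice, for which the numbers are the entries of $\bff^{(1)}(\theta)$.

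Fix $j\geq1$, and let $\bg$ be the column of all monomials of degree at most $j$ in the entries of $\bff^{(1)}$. By Proposition~\ref{P:algebraic} and twisting, the entries of $\bg$ are linearly independent over $\oK(t)$. By \eqref{E:system}, we have $\bff=\Theta^{-1}(\bff^{(1)}-\bh)$, which is an invertible affine substitution over $\oK[t,(t-\theta)^{-1}]$. Hence $\bg^{(-1)}=Q\bg$ for a matrix $Q$ invertible over this ring. For a large integer $s$, the matrix $\Phi:=(t-\theta)^sQ$ has polynomial entries, and its determinant is a non-zero constant times a power of $t-\theta$. The column $\psi:=\Omega^s\bg$ satisfies $\psi^{(-1)}=\Phi\psi$. By Theorem~\ref{T:ABP}, the entries of $\psi(\theta)=\Omega(\theta)^s\bg(\theta)$ are linearly independent over $\oK$. As $j$ was arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:1}]
Let $I$ be the set of the last $r$ indices in $\{1,\dots,d\}$ if $n\geq1$, and let $I:=\{1,\dots,r-1\}$ if $G=\cE_0$. For $i\in I$ we have $e_iN=0$. So $(t-\theta)e_i$ lies in $\tau M$, and it equals $\delta_i(t)$ for a biderivation $\delta_i$. The function $e_i(\Exp_G(\bsz)-\bsz)$ has no linear terms and satisfies \eqref{E:quasi} for $\delta_i$. Therefore it equals $F_{\delta_i}$, and
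\[
F_{\delta_i}(\bsy_\ell)\in-y_{\ell,i}+\oK.
\]
The classes of these $\delta_i$ in $\HDR(G)$ are linearly independent. Indeed, suppose that $(t-\theta)\sum_ic_ie_i\in(t-\theta)\tau M$ with $c_i\in\oK$. As $M$ is torsion-free over $\oK[t]$, we get $\sum_ic_ie_i\in\tau M$, so all $c_i$ vanish. If $n\geq1$, these $r$ classes form a basis, and Theorem~\ref{T:2} gives (ii) and (iii).

If $G=\cE_0$, then $\delta(t)=\tau e_1$ belongs to a $\oK[t]$-basis of $M$ by Lemma~\ref{L:motive}. So it does not lie in $(t-\theta)M$, which contains $(t-\theta)\tau M$ and all the $\delta_i(t)$. Thus $\delta,\delta_1,\dots,\delta_{r-1}$ represent a basis of $\HDR(\cE_0)$, and Theorem~\ref{T:2} gives (i).
\end{proof}

\begin{thebibliography}{ABP04}

\bibitem[And86]{And86}
G.~W. Anderson, \emph{$t$-motives}, Duke Math. J. \textbf{53} (1986), 457--502.

\bibitem[ABP04]{ABP04}
G.~W. Anderson, W.~D. Brownawell, and M.~A. Papanikolas, \emph{Determination of the algebraic relations among special $\Gamma$-values in positive characteristic}, Ann. of Math. (2) \textbf{160} (2004), 237--313.

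\bibitem[BP02]{BP02}
W.~D. Brownawell and M.~A. Papanikolas, \emph{Linear independence of Gamma values in positive characteristic}, J. Reine Angew. Math. \textbf{549} (2002), 91--148.

\bibitem[CP12]{CP12}
C.-Y. Chang and M.~A. Papanikolas, \emph{Algebraic independence of periods and logarithms of Drinfeld modules}, with an appendix by B.~Conrad, J. Amer. Math. Soc. \textbf{25} (2012), 123--150.

\bibitem[CY07]{CY07}
C.-Y. Chang and J.~Yu, \emph{Determination of algebraic relations among special zeta values in positive characteristic}, Adv. Math. \textbf{216} (2007), 321--345.

\bibitem[Est26]{Est26}
G.~Estienne, \emph{Mahler's method and Carlitz logarithms}, arXiv:2603.18832.

\bibitem[Gek89]{Gek89}
E.-U. Gekeler, \emph{On the de Rham isomorphism for Drinfeld modules}, J. Reine Angew. Math. \textbf{401} (1989), 188--208.

\bibitem[GN24]{GN24}
O.~Gezmi\c{s} and C.~Namoijam, \emph{On the algebraic independence of logarithms of Anderson $t$-modules}, arXiv:2407.18916.

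\bibitem[Har09]{Har09}
C.~Hardouin, \emph{Computation of the Galois groups occuring in M.~Papanikolas's study of Carlitz logarithms}, arXiv:0906.4429.

\bibitem[HJ20]{HJ20}
U.~Hartl and A.-K. Juschka, \emph{Pink's theory of Hodge structures and the Hodge conjecture over function fields}, in: $t$-motives: Hodge structures, transcendence and other motivic aspects, EMS Ser. Congr. Rep., 2020, 31--182.

\bibitem[MN26]{MN26}
A.~Maurischat and C.~Namoijam, \emph{Algebraic independence of periods of Anderson modules and their hyperderivatives}, arXiv:2609.24699.

\bibitem[NP24]{NP24}
C.~Namoijam and M.~A. Papanikolas, \emph{Hyperderivatives of periods and quasi-periods for Anderson $t$-modules}, Mem. Amer. Math. Soc. \textbf{302} (2024).

\bibitem[P08]{P08}
M.~A. Papanikolas, \emph{Tannakian duality for Anderson--Drinfeld motives and algebraic independence of Carlitz logarithms}, Invent. Math. \textbf{171} (2008), 123--174.

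\bibitem[Pel08]{Pel08}
F.~Pellarin, \emph{Aspects de l'ind\'ependance alg\'ebrique en caract\'eristique non nulle}, S\'eminaire Bourbaki 2006/2007, Ast\'erisque \textbf{317} (2008), 205--242.

\bibitem[Pin97]{Pin97}
R.~Pink, \emph{The Mumford--Tate conjecture for Drinfeld-modules}, Publ. Res. Inst. Math. Sci. \textbf{33} (1997), 393--425.

\end{thebibliography}

\end{document}
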